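\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CPb}{\overline{\mathbb CP^2}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Symplectic Classes on Elliptic Surfaces]{Symplectic Classes on Elliptic Surfaces from non-algebraic Complex Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dorfmeister and Li determined which cohomology classes contain a symplectic form on an elliptic surface with Kodaira dimension 1, $p_g\ge 1$ and positive Euler number. We give a short proof of their theorem, based on the Nakai--Moishezon criterion for a complex structure in which every curve lies in a fiber. The proof treats all base curves and multiple fibers at once, and it applies to Euler number zero as well.
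\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a closed oriented $4$-manifold $M$, the classes of the symplectic forms inducing the given orientation make up the symplectic cone $\mathcal C_M$. It lies in
\[
\mathcal P_M=\{\alpha\in H^2(M,\mathbb R)\;|\;\alpha^2>0\},
\]
and Seiberg--Witten theory excludes certain hyperplanes from it. Among these are the hyperplanes orthogonal to the elements of $\mathcal E$, the set of classes of smoothly embedded spheres of square $-1$.

The cone is known when $b^+=1$ \cite{LL}, for $T^2$-bundles over $T^2$ \cite{Ge}, for the $K3$ surface \cite{Li} and for blow-ups of $T^4$ (\cite{LMS}, \cite{EV}). Hamilton \cite{H} studied its closure for the surfaces $E(n)$. Dorfmeister and Li (Theorem 1.1, \cite{DL}) proved the following for elliptic surfaces of positive Euler number. Our purpose is to give a simpler proof.

\begin{theorem}\label{t:main}
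Let $M$ be a K\"ahler elliptic surface, not necessarily minimal, with $p_g\ge 1$ and Kodaira dimension 1. Let $F$ be the class of a generic fiber. Then
\[
\mathcal C_M=\{\alpha\in\mathcal P_M\;|\;\alpha\cdot F\ne 0,\;\;\alpha\cdot E\ne 0\;\forall E\in\mathcal E\}.
\]
\end{theorem}

The K\"ahler hypothesis loses nothing. It holds whenever the relatively minimal model has positive Euler number, which is the setting of \cite{DL}, and when it fails both sides are empty, see Section \ref{s:min}.

Li (Question 4.9, \cite{Li}) asked whether, on a minimal K\"ahler surface with $b^+>1$ and canonical class $K$, every $\alpha\in\mathcal P_M$ with $\alpha\cdot K\ne0$ is symplectic. In Kodaira dimension 1 our proof answers this with forms that are holomorphically tamed in the sense of \cite{LN}.

\begin{cor}\label{c:min}
Let $M$ be a minimal K\"ahler surface with $b^+>1$ and Kodaira dimension 1. Then $\mathcal C_M=\{\alpha\in\mathcal P_M\;|\;\alpha\cdot K\ne0\}$, and each class in this cone contains a symplectic form taming an integrable complex structure.
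\end{cor}

The proof in \cite{DL} normalizes a class by automorphisms of the intersection lattice, splits it along fiber sums, restores the rim components through Lagrangian surfaces, inducts on the Euler number and reaches multiple fibers by rational blow-downs. (It also yields relative symplectic cones, which we do not discuss.) We replace all of this by two steps. Write $f=\alpha\cdot F>0$.
\begin{enumerate}
\item A change of the complex structure over one disc in the base brings $\alpha$ arbitrarily close to type $(1,1)$ and removes every curve not contained in a fiber. The $(1,1)$-part of $\alpha$ is then K\"ahler, and the rest is the real part of a holomorphic $2$-form. This settles the minimal case, and all blow-ups of size less than $f$. See Sections \ref{s:twist} and \ref{s:kahler}.
\item A blow-up of any size is made near a single fiber, with arbitrarily small loss of volume. For sizes less than $2f$ we inflate along the torus of class $F-E$. For the other sizes we inflate along $F$ and place a ball in the resulting $T^2\times D^2$. See Sections \ref{s:infl} and \ref{s:exist}.
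\end{enumerate}

The tools come from earlier work. The deformation in the first step is Kodaira's twisting of an elliptic fibration (\cite{Ko}, \cite{FM1}), written in the manner of Verbitsky's degenerate twistor deformations \cite{V}; such twists are used to give a class type $(1,1)$ in \cite{Ko}, \cite{BDV} and \cite{AR}. Applying the Nakai--Moishezon criterion to a complex structure with few curves is the method of Latschev, McDuff and Schlenk \cite{LMS} and of Entov and Verbitsky \cite{EV}. Adding the real part of a holomorphic form is due to Dr\u aghici \cite{Dr}, see also \cite{LZ}. The second step uses the inflation of Li and Usher \cite{LU} and Biran's filling of $T^2\times S^2$ \cite{Bi}, in the form given in \cite{LMS}. The idea of moving volume into a copy of $T^2\times S^2$ in order to blow up there appears in Section 4.2 of \cite{DL}.

Throughout, (co)homology has real coefficients and $H_2$ is identified with $H^2$ by Poincar\'e duality.

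\section{Elliptic Surfaces}\label{s:ell}

Let $M$ be an elliptic surface with $p_g\ge1$ and Kodaira dimension 1. The general facts recalled here can be found in \cite{BHPV} and \cite{FM1}.

\subsection{Minimal Models}\label{s:min}
The surface $M$ is an iterated blow-up of a relatively minimal elliptic surface $\pi:X\to B$. Thus $M$ is diffeomorphic to $X\#l\CPb$, and there is an orthogonal splitting
\[
H^2(M)=H^2(X)\oplus\mathbb RE_1\oplus\dots\oplus\mathbb RE_l,\qquad F\in H^2(X),\quad E_i\in\mathcal E.
\]
Every $l$-fold blow-up of $X$, complex or symplectic, will be identified with $X\#l\CPb$ compatibly with this splitting. Any $E\in\mathcal E$ splits off a copy of $\CPb$, and complex conjugation on that copy gives an orientation preserving diffeomorphism of $M$ which induces the reflection
\[
r_E(A)=A+2(A\cdot E)E.
\]
By the canonical bundle formula, Kodaira dimension 1 means that
\begin{equation}\label{e:K}
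K_X=\delta F\quad\mbox{with }\delta>0.
\end{equation}

A compact complex surface is K\"ahler if and only if $b_1$ is even (\cite{Bu}, \cite{La1}), and then $b^+=2p_g+1$. If $\chi(X)>0$, then $b_1(X)=b_1(B)$, so $X$ and $M$ are K\"ahler. If $b_1$ is odd, both sides of the formula in Theorem \ref{t:main} are empty. Indeed, the intersection form is then negative definite on classes of divisors, so $F=0$, and a non-K\"ahler surface of Kodaira dimension 1 has no symplectic form \cite{Bq}. From now on $M$ is K\"ahler.

\subsection{Singular Fibers}

\begin{theorem}\label{t:mo}(Part II, \S1, \cite{Mo}; see also \cite{FM1})
A relatively minimal elliptic surface is deformation equivalent to one in which every singular fiber is a rational curve with one node or a multiple of a smooth elliptic curve.
\end{theorem}

A deformation preserves the oriented smooth manifold, $p_g$, the Kodaira dimension and $K_X$. By \eqref{e:K} it preserves the ray spanned by $F$. We may therefore assume that \emph{the support of every fiber of $X$ is irreducible}.

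\section{Complex Structures and Hodge Decompositions}\label{s:twist}

\begin{lemma}\label{l:twist}
Let $\gamma\in H^2(X)$ satisfy $\gamma\cdot F\ne0$ and let $U$ be a neighborhood of $\gamma$. Then the oriented smooth manifold $X$ has a K\"ahler complex structure such that
\begin{enumerate}
\item $\pi$ is holomorphic,
\item every irreducible curve lies in a fiber of $\pi$ and
\item $\gamma=\gamma^{1,1}+[\re\Phi]$, where $\gamma^{1,1}\in U$ has type $(1,1)$ and $\Phi$ is a holomorphic $2$-form.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf A family of complex structures.} Over a small disc $D\subset B$ of regular values, with coordinate $w$, write
\[
\pi^{-1}(D)=(D\times\mathbb C)/\mathbb Z^2,\qquad (w,z)\sim(w,z+m+n\tau(w)),
\]
with $\tau$ holomorphic. Given $\beta\in C_c^\infty(D,\mathbb C)$, let $J_\beta$ be the original complex structure outside $\pi^{-1}(D)$, and on $\pi^{-1}(D)$ let its $(1,0)$-forms be spanned by
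\[
dw\quad\mbox{and}\quad\theta=dz+\beta\,d\bar w.
\]
The span is well defined because $\mathbb Z^2$ changes $dz$ by multiples of $dw$. If $u$ solves $\partial u/\partial\bar w=\beta$ on $D$, then $(w,z+u)$ are local $J_\beta$-holomorphic coordinates. Hence $J_\beta$ is integrable, induces the given orientation and satisfies (1). As $b_1$ and $b^+$ have not changed, $J_\beta$ is K\"ahler and has the same $p_g$.

{\bf Their periods.} Let $V$ be the space of holomorphic $2$-forms of the original structure. Since the fibers are compact, each $\Omega\in V$ equals $h_\Omega(w)\,dw\wedge dz$ over $D$, and $h_\Omega\equiv0$ only if $\Omega=0$. The form
\[
\Omega_\beta=\Omega+\pi^*(h_\Omega\,\beta\,dw\wedge d\bar w)
\]
is closed and equals $h_\Omega\,dw\wedge\theta$ over $D$, so it is a $J_\beta$-holomorphic $2$-form. The map $\Omega\mapsto\Omega_\beta$ is injective, so by dimension it gives all such forms. In cohomology,
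\begin{equation}\label{e:per}
[\Omega_\beta]=[\Omega]+\lambda_\beta(\Omega)F,\qquad
\lambda_\beta(\Omega)=\int_Dh_\Omega\,\beta\,dw\wedge d\bar w.
\end{equation}
No non-zero $\Omega$ is annihilated by every $\lambda_\beta$. Thus the linear map $\beta\mapsto\lambda_\beta$ is onto $V^*$.

A real class has type $(1,1)$ exactly when it is orthogonal to all holomorphic $2$-forms. For $A\in H^2(X)$ with $A\cdot F\ne 0$, define $\lambda^A\in V^*$ by $\lambda^A(\Omega)=-(A\cdot[\Omega])/(A\cdot F)$. Then \eqref{e:per} gives
\begin{equation}\label{e:11}
A\mbox{ has type }(1,1)\mbox{ for }J_\beta\quad\Leftrightarrow\quad\lambda_\beta=\lambda^A.
\end{equation}

{\bf The choice of $\beta$.} The $(1,1)$-part $\gamma^{1,1}$ is the projection of $\gamma$ to the orthogonal complement of the positive definite $2p_g$-plane $\{[\re\Omega_\beta]\;|\;\Omega\in V\}$. By \eqref{e:per} it is a continuous function of $\lambda_\beta$, and by \eqref{e:11} it equals $\gamma$ when $\lambda_\beta=\lambda^\gamma$. So (3) holds whenever $\lambda_\beta$ is close to $\lambda^\gamma$.

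An irreducible curve not contained in a fiber has an integral class $A$ of type $(1,1)$ with $A\cdot F>0$. By \eqref{e:11}, (2) therefore holds whenever $\lambda_\beta$ avoids a certain countable set. Since $\dim V^*=p_g\ge1$, both conditions can be met.
\end{proof}

\section{Symplectic Classes}

\subsection{K\"ahler Classes}\label{s:kahler}
We use the Nakai--Moishezon criterion of Buchdahl and Lamari.

\begin{theorem}\label{t:nm}(\cite{Bu}, \cite{La2})
Let $Y$ be a compact complex surface with a K\"ahler class $\rho$. A real $(1,1)$-class $\xi$ is K\"ahler if $\xi^2>0$, $\xi\cdot\rho>0$ and $\xi\cdot C>0$ for every irreducible curve $C\subset Y$.
\end{theorem}

\begin{theorem}\label{t:small}
Let $\gamma\in H^2(X)$ and $d_1,\dots,d_k\in\mathbb R$, $k\ge0$, satisfy
\[
f=\gamma\cdot F>0,\qquad 0<d_i<f,\qquad \gamma^2>\sum d_i^2.
\]
Then $\gamma-\sum d_iE_i$ contains a symplectic form on $X\#k\CPb$ which tames an integrable complex structure. This form admits pairwise disjoint embedded symplectic tori, one in each class $F-E_i$ and any finite number in the class $F$.
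\end{theorem}

\begin{proof}
Apply Lemma \ref{l:twist}, with $U$ so small that $(\gamma^{1,1})^2>\sum d_i^2$. As $\Phi$ vanishes on the fibers, $\gamma^{1,1}\cdot F=f$. Let $\sigma:(Y,J)\to X$ be the complex blow-up at $k$ points on distinct regular fibers, and put
\[
\xi=\gamma^{1,1}-\sum d_iE_i.
\]
Then $\xi^2>0$. The irreducible curves of $Y$ are the exceptional curves, the proper transforms of the $k$ chosen fibers and the supports of the other fibers. Their classes are $E_i$, $F-E_i$ and $F/m$ with $m\ge1$, on which $\xi$ takes the positive values $d_i$, $f-d_i$ and $f/m$.

Let $\rho$ be a K\"ahler class on $Y$. By the Hodge index theorem, the real $(1,1)$-classes of positive square form two opposite cones. The class $F$ lies in the closure of the one containing $\rho$, since $F^2=0$ and $F\cdot\rho>0$. As $\xi\cdot F>0$, the class $\xi$ lies in that cone too, so $\xi\cdot\rho>0$.

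Theorem \ref{t:nm} now gives a K\"ahler form $\omega_0$ in the class $\xi$. A $(2,0)$-form vanishes on every pair $(v,Jv)$, so the closed form
\[
\omega=\omega_0+\re\sigma^*\Phi
\]
tames $J$. Hence it is symplectic, and its class is $\gamma-\sum d_iE_i$. The $k$ proper transforms and the other regular fibers are disjoint smooth $J$-holomorphic tori, so they are $\omega$-symplectic.
\end{proof}

\subsection{Inflation along Tori}\label{s:infl}
For tori of square $-1$ we use a special case of the inflation of Li and Usher, which is a symplectic sum with a K\"ahler ruled surface.

\begin{theorem}\label{t:lu}(Theorems 1.1 and 2.3, \cite{LU})
Let $C_1,\dots,C_k$ be disjoint embedded symplectic tori of square $-1$ in a closed symplectic $4$-manifold $(N,\omega)$. If $0<t_i<2\,[\omega]\cdot[C_i]$ for all $i$, then $[\omega]+\sum t_i[C_i]\in\mathcal C_N$.
\end{theorem}

For tori of square $0$ we combine ordinary inflation with a ball embedding. Write $T^2(a)$ and $D^2(a)$ for the torus and the open disc of area $a$, and $B^4(a)$ for the closed ball of capacity $a$, that is, of radius $\sqrt{a/\pi}$. Blowing up an embedded $B^4(a)$ subtracts $aE$ from the symplectic class and changes the form only near the ball \cite{MP}.

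\begin{theorem}\label{t:ball}(\cite{LMS}, proof of Proposition 3.9; see also step 3 of the outline in Section 1 there)
If $\mu\ge2$ is rational and $0<a<\sqrt{2\mu}$, then $B^4(a)$ embeds symplectically in $T^2(1)\times D^2(\mu)$.
\end{theorem}

\begin{lemma}\label{l:large}
Let $T$ be an embedded symplectic torus of square $0$ and area $f$ in a closed symplectic $4$-manifold $(N,\omega)$, and let $e\ge2f$. Then $N\#\CPb$ has a symplectic form in the class
\[
[\omega]+\frac{e^2}{2f}[T]-eE
\]
which agrees with $\omega$ outside any given neighborhood of $T$.
\end{lemma}

\begin{proof}
By the symplectic neighborhood theorem, $T$ has a neighborhood $T^2(f)\times D^2(\epsilon)$ inside the given one. Put $t=e^2/(2f)$ and add to the area form of the disc a compactly supported non-negative $2$-form of integral $t$. This gives a symplectic form on $N$ in the class $[\omega]+t[T]$, for which the neighborhood is $T^2(f)\times D^2(t+\epsilon)$.

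Choose a rational $\mu$ with $t<\mu f<t+\epsilon$. Then $2\mu>(e/f)^2\ge4$. By Theorem \ref{t:ball}, rescaled by $f$, the neighborhood contains a copy of $B^4(e)$. Blow it up.
\end{proof}

\section{Symplectic Cones of Elliptic Surfaces}

We now prove the two inclusions of Theorem \ref{t:main}.

\subsection{Existence of Symplectic Forms}\label{s:exist}
Let
\[
\alpha=\alpha_0-\sum_{i=1}^le_iE_i\in\mathcal P_M,\qquad\alpha_0\in H^2(X),
\]
with $f=\alpha\cdot F\ne0$ and all $e_i=\alpha\cdot E_i\ne0$. The cone $\mathcal C_M$ is invariant under $\alpha\mapsto-\alpha$ and under the reflections $r_{E_i}$, so we may assume $f>0$ and all $e_i>0$. Number the $E_i$ so that $e_i<2f$ exactly for $i\le k$.

For $i>k$ put $t_i=e_i^2/(2f)$. For $i\le k$ choose $d_i$ with
\[
0<d_i<\min\{e_i,\,2f-e_i\}
\]
and put $t_i=e_i-d_i$. Then
\begin{equation}\label{e:range}
0<d_i<f\quad\mbox{and}\quad 0<t_i<2(f-d_i)\qquad(i\le k).
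\end{equation}
The class $\gamma=\alpha_0-(t_1+\dots+t_l)F$ satisfies $\gamma\cdot F=f$ and
\[
\gamma^2-\sum_{i\le k}d_i^2=\alpha^2-\sum_{i\le k}(e_i-d_i)(2f-e_i-d_i).
\]
Each term of the last sum tends to $0$ as $d_i$ approaches $\min\{e_i,2f-e_i\}$. Fix the $d_i$ so that the right hand side is positive.

Theorem \ref{t:small} gives a symplectic form on $X\#k\CPb$ in the class $\gamma-\sum_{i\le k}d_iE_i$, with disjoint symplectic tori $C_i$ of class $F-E_i$ for $i\le k$ and $T_i$ of class $F$ for $i>k$. Apply Lemma \ref{l:large} to each $T_i$ with $e=e_i$, in disjoint neighborhoods which miss $C_1,\dots,C_k$. The result is a symplectic form on $M$ for which each $C_i$ is still symplectic of area $f-d_i$. By \eqref{e:range}, Theorem \ref{t:lu} applies to these tori, and so $\mathcal C_M$ contains
\[
\gamma-\sum_{i\le k}d_iE_i+\sum_{i>k}(t_iF-e_iE_i)+\sum_{i\le k}t_i(F-E_i)=\alpha.
\]

\subsection{Constraints from Basic Classes}
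The other inclusion is well known, and we include the argument. Note that $b^+(M)\ge3$. Let $\mathcal B_M\subset H^2(M)$ be the set of real Seiberg--Witten basic classes. It is invariant under sign and under orientation preserving diffeomorphisms. We need two standard facts.
\begin{enumerate}
\item (\cite{T1}, \cite{T2}) The canonical class $K_\omega$ of an orientation compatible symplectic form $\omega$ lies in $\mathcal B_M$, and it is the only point of $\mathcal B_M$ at which $c\mapsto c\cdot[\omega]$ is maximal.
\item (\cite{FM2}, \cite{Br}) The set $\mathcal B_X$ contains $\pm K_X$ and consists of multiples of $F$. By the blow-up formula \cite{FS}, $\mathcal B_M=\{c\pm E_1\pm\dots\pm E_l\;|\;c\in\mathcal B_X\}$.
\end{enumerate}

Let $\alpha=[\omega]\in\mathcal C_M$, so that $\alpha^2>0$. Suppose $\alpha\cdot E=0$ for some $E\in\mathcal E$. Then $r_E$ fixes $\alpha$ and preserves $\mathcal B_M$, so it fixes $K_\omega$ by (1). Thus $K_\omega\cdot E=0$, which contradicts $K_\omega\cdot E\equiv E^2\pmod 2$.

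Suppose $\alpha\cdot F=0$. Using (2), write $K_\omega=c+\sum\epsilon_iE_i$ with $c\in\mathcal B_X$ and $\epsilon_i=\pm1$. The two basic classes $\pm K_X+\sum\epsilon_iE_i$ are distinct by \eqref{e:K}, and both have the same pairing with $\alpha$ as $K_\omega$ has. This contradicts (1) and completes the proof of Theorem \ref{t:main}.\qed

\begin{proof}[Proof of Corollary \ref{c:min}]
Such a surface is relatively minimal elliptic with $p_g\ge1$, so the formula follows from Theorem \ref{t:main} and \eqref{e:K}. The taming forms are given by Theorem \ref{t:small} with $k=0$, after replacing $(\omega,J)$ by $(-\omega,-J)$ when $\alpha\cdot F<0$.
\end{proof}

\end{document}
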